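\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Even and odd Haar levels: an elementary proof]%
{An elementary proof that the even and odd Haar levels do not span copies of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short elementary proof of Speckhofer's theorem that neither the even nor the odd
  levels of the Haar system span a subspace of $L^1[0,1]$ isomorphic to $L^1[0,1]$. The argument
  applies directly to every infinite set of levels with infinite complement. It also shows that
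  the resulting space is not isomorphic to a complemented subspace of a dual Banach space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The spaces spanned by subsequences of the Haar system are well understood in $L^p=L^p[0,1]$ for
$1<p<\infty$: by a theorem of Gamlen and Gaudet~\cite{GG}, each of them is isomorphic to $\ell^p$
or to $L^p$. In particular, any infinite set of full Haar levels spans a copy of~$L^p$. The proof
depends on the unconditionality of the Haar system, which is lost at $p=1$.

For $S\subset\mathbb{N}_0=\{0,1,2,\dots\}$, let $X_S$ be the closed subspace of $L^1$ spanned by
the Haar functions whose level belongs to~$S$. We write $X_0$ and $X_1$ when $S$ is the set of
even and of odd numbers, respectively. Schechtman, and independently Dilworth and Kutzarova, asked
whether these two spaces are isomorphic to~$L^1$. Speckhofer~\cite{S} recently showed that they
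are not, and we refer to his paper for the history of the question. The purpose of this note is to
give a simpler proof of his result \cite[Theorem~1.1 and Corollary~3.4]{S}, in the following form.

\begin{thm}\label{thm:main}
  If $S\subset\mathbb{N}_0$ and $\mathbb{N}_0\setminus S$ are both infinite, then $X_S$ is not
  isomorphic to~$L^1$. In particular, neither $X_0$ nor $X_1$ is isomorphic to~$L^1$.
\end{thm}

The proof in~\cite{S} establishes a quadratic inequality for the Haar coefficients of functions
in~$X_0$, checks that the corresponding operator into $\ell^2$ is not $2$-summing, and invokes
Grothendieck's theorem. The other sets of levels are then reduced to the even ones by
Pe{\l}czy\'nski's decomposition method. None of these ingredients is needed here. The only facts
we import are the weak$^*$ compactness of the unit ball of the space of measures $C[0,1]^*$ and
the Lebesgue--Radon--Nikod\'ym theorem. They allow one to assign a limit, linearly, to every
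bounded sequence in~$L^1$. If this were possible in~$X_S$, then taking limits of Riesz products
would produce a bounded operator~$E$, and the triangle inequality would give $\|E\|\ge\|E\|+1$.
The details are in Section~\ref{sec:proof}. In Section~\ref{sec:dual}, we observe that the same
argument shows that $X_S$ is uncomplemented in its bidual. On the other hand, being a compactness
argument, it does not recover the finite-dimensional Banach--Mazur estimate that is obtained
in~\cite{S} as a by-product.

The way in which $E$ is built from a generalized limit is due to Lindenstrauss~\cite{L}: it is an
explicit instance of the proof of his lifting principle (see \cite[Proposition~2.1]{KP}). Kalton
and Pe{\l}czy\'nski \cite[Proposition~2.2]{KP} used this principle to show that a subspace
$X\subset L^1$ is uncomplemented in its bidual whenever $L^1/X$ contains~$c_0$. They also present
a proof by Kwapie\'n based on uniform integrability, which is close in spirit to our last step.
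Their criterion does not apply to $L^1/X_S$, since this quotient has cotype~$2$ by a theorem of
Dilworth, Kutzarova, Ostrovskii and Speckhofer~\cite{DKOS}. Our overall strategy follows that of
Pe{\l}czy\'nski and Wojciechowski~\cite{PW} for the Sobolev space $W^{1,1}$ in several variables,
where the lifting principle is played against Peetre's theorem~\cite{P} that the trace operator
has no bounded linear right inverse. What we add is the observation that, for Haar levels, a Riesz
product can take the place of the boundary measure, and that both halves of the argument then
reduce to a few lines.

We now fix the notation. Scalars may be real or complex, and the norm of a function is always its
$L^1$-norm. For a Banach space $X$, we write $\ell^\infty(X)$ for the space of bounded sequences
in $X$ with the supremum norm. Let $\mathcal{D}^k$ be the set of dyadic subintervals of $[0,1)$ of
length~$2^{-k}$. The $k$th level of the Haar system consists of the functions $h_I$,
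$I\in\mathcal{D}^k$, where $h_I$ equals $1$ on the left half of~$I$, $-1$ on the right half, and
$0$ elsewhere. The Rademacher functions $r_k=\sum_{I\in\mathcal{D}^k}h_I$, $k\in\mathbb{N}_0$, are
independent and take the values $\pm1$ with probability~$1/2$. If $\varphi$ is a function of
$r_0,\dots,r_{k-1}$, then it is constant on each $I\in\mathcal{D}^k$, so $\varphi r_k$ is a linear
combination of Haar functions of level~$k$. Since distinct levels are orthogonal, for every
such~$\varphi$ we have
\begin{align}
  \varphi r_k&\in X_S &&\text{if } k\in S,\label{eq:in}\\
  \int \varphi r_k f&=0 &&\text{if } k\notin S \text{ and } f\in X_S.\label{eq:perp}
\end{align}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $X_S$ is isomorphic to $L^1$. Then there is a bounded linear map
  $\Lim\colon\ell^\infty(X_S)\to X_S$ such that
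  \begin{equation}\label{eq:lim}
    \Lim_n f_n=f\qquad\text{whenever $f_n=f$ for all sufficiently large $n$.}
  \end{equation}
  Indeed, it suffices to find such a map for $L^1$ itself. Regard a bounded sequence in $L^1$ as a
  sequence of measures, take its weak$^*$ limit in $C[0,1]^*$ along a fixed free ultrafilter, and
  pass to the density of the absolutely continuous part. These operations are linear and
  contractive, and \eqref{eq:lim} holds. By linearity and~\eqref{eq:lim}, $\Lim$ ignores any
  finite number of terms, so we may apply it to sequences that are given only for $n\ge m$.

  Consider the Riesz products and their supports,
  \begin{equation*}
    R_n=\prod_{j\in S,\ j<n}(1+r_j),\qquad K_n=\{R_n\ne0\}.
  \end{equation*}
  We have $R_n\ge0$ and $\int R_n=1$, and $|K_n|\to0$ because $S$ is infinite. Let $V_m$ be the
  space of all functions of the variables $r_k$ with $k\notin S$ and $k<m$, and let
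  $V=\bigcup_m V_m\subset L^1$. For $g\in V_m$ and $n\ge m$, independence gives $\|gR_n\|=\|g\|$,
  and \eqref{eq:in} gives
  \begin{equation*}
    gR_n-gR_m=\sum_{j\in S,\ m\le j<n} gR_j\,r_j\in X_S.
  \end{equation*}
  We can therefore define
  \begin{equation}\label{eq:E}
    Eg=gR_m+\Lim_n\,(gR_n-gR_m),\qquad g\in V_m.
  \end{equation}
  Replacing $m$ by $m'>m$ adds $gR_{m'}-gR_m\in X_S$ to the first summand and, by~\eqref{eq:lim},
  subtracts it from the second. Hence $E\colon V\to L^1$ is a well-defined linear operator, and
  $\|E\|\le1+2\|{\Lim}\|<\infty$.

  Now fix $g\in V$ with $\|g\|=1$, and let $k\notin S$ be so large that $g\in V_k$. Then
  $gr_k\in V_{k+1}$ and $R_{k+1}=R_k$, so $E(gr_k)\in gr_kR_k+X_S$ by~\eqref{eq:E}. Put
  $\varphi=\chi_{K_k}|g|/g$, with $\varphi=0$ where $g=0$. This is a function of
  $r_0,\dots,r_{k-1}$, so \eqref{eq:perp} yields
  \begin{equation*}
    \int_{K_k}|E(gr_k)|
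    \ge\Bigl|\int\varphi r_k\,E(gr_k)\Bigr|
    =\Bigl|\int\varphi r_k\, gr_kR_k\Bigr|
    =\int|g|R_k=1.
  \end{equation*}
  Moreover, $\|g\pm gr_k\|=\|g\|\,\|1\pm r_k\|=1$ by independence. Using the pointwise inequality
  $\frac12(|a+b|+|a-b|)\ge\max(|a|,|b|)$, we obtain
  \begin{align*}
    \|E\|&\ge\frac12\bigl(\|Eg+E(gr_k)\|+\|Eg-E(gr_k)\|\bigr)\\
    &\ge\int_{[0,1)\setminus K_k}|Eg|+\int_{K_k}|E(gr_k)|
    \ge\|Eg\|-\int_{K_k}|Eg|+1.
  \end{align*}
  Let $k\to\infty$ through the infinite set $\mathbb{N}_0\setminus S$. Since $Eg$ is integrable
  and $|K_k|\to0$, we get $\|E\|\ge\|Eg\|+1$. Taking the supremum over $g$ gives
  $\|E\|\ge\|E\|+1$, a contradiction.
\end{proof}

\section{\texorpdfstring{$X_S$}{X\_S} is not complemented in its bidual}
\label{sec:dual}

The assumed isomorphism with $L^1$ served only to produce a bounded linear map
satisfying~\eqref{eq:lim}. Consequently, the proof gives a stronger statement.

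\begin{cor}\label{cor:dual}
  If $S\subset\mathbb{N}_0$ and $\mathbb{N}_0\setminus S$ are both infinite, then $X_S$ is not
  isomorphic to a complemented subspace of any dual Banach space. In particular, $X_S$ is not
  complemented in~$X_S^{**}$, and it is not isomorphic to a complemented subspace of~$L^1$.
\end{cor}

\begin{proof}
  Otherwise, there are a Banach space $Y$ and bounded linear operators $J\colon X_S\to Y^*$ and
  $P\colon Y^*\to X_S$ such that $PJ$ is the identity. For a free ultrafilter $\mathcal{U}$
  on~$\mathbb{N}_0$, the formula
  \begin{equation*}
    \Lim_n f_n=P\Bigl(w^*\text{-}\lim_{n\to\mathcal{U}}Jf_n\Bigr)
  \end{equation*}
  defines a bounded linear map $\ell^\infty(X_S)\to X_S$ satisfying~\eqref{eq:lim}. We saw in
  Section~\ref{sec:proof} that no such map exists. The last assertion follows because $L^1$ is
  complemented in $C[0,1]^*$ by the Lebesgue decomposition.
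\end{proof}

\end{document}
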